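# Bose-Einstein condensation of $p$-tuples of every order in the unitary Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an atomic condensate in the unitary Bose gas is accompanied by condensed pairs, triples, and $p$-tuples of every order. The many-body evolution is treated exactly, and the lower bounds on the time-averaged condensed fractions are uniform in the thermodynamic and zero-range limits. For a gas stabilized against collapse by repulsive forces, the result holds after a quench with no assumption on the evolving state. With pair forces alone, it holds as long as the contact and the local number fluctuations stay bounded, and the bound is then independent of the Efimov three-body parameter. The mechanism is a sum rule that fixes the regular part of every $p$-tuple wave function in terms of the atomic condensate.

---

*Introduction.*—Off-diagonal long-range order (ODLRO) gives a common description of condensed atoms and condensed composites [1,2]. Which composites condense is a difficult question when interactions are resonant and the few-body spectrum contains infinitely many Efimov states [3]. Experiments reach this regime by quenching a Bose-Einstein condensate to infinite scattering length [4–6]. The medium then supplies the scales $k_\mathrm{n}=(6\pi^2n)^{1/3}$ and $t_\mathrm{n}=2m/\hbar k_\mathrm{n}^2$, and the Efimov effect adds the three-body parameter $\kappa_*$.

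Few-body models describe the earliest correlations after such a quench [7,8]. Using the cumulant hierarchy truncated at triplets [9], Musolino *et al.* [10] predicted that the depleted atoms condense into pairs and triples for $t\lesssim t_\mathrm{n}$. Their simulations indicate that the triples persist as $k_\mathrm{n}/\kappa_*$ decreases. Van de Kraats *et al.* [11] reached later times with a conserving two-channel triplet model and again found condensed triples. Both results are numerical, use a finite cutoff, and truncate the hierarchy without an error bound. To our knowledge, it has remained open whether triple condensation survives in the exact dynamics as the range tends to zero, and whether larger composites condense.

In this Letter, we answer both questions affirmatively for a stabilized unitary Bose gas. For each $p\ge2$ we construct a mode of $p$ depleted atoms, with lower-order condensates subtracted, and prove that its occupation is extensive. The result applies to any time window in which the atomic condensate is present. A conditional version for pair forces alone covers the limit $k_\mathrm{n}/\kappa_*\to0$. Complete proofs are in the Supplementary Material (SM).

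*Model.*—We consider $N$ bosons in a periodic cube of volume $V$ and set $\hbar=m=n=1$, so that $V=N$. The Hamiltonian is

$$
H=T+\hat U+\mathcal W,\qquad T=-\tfrac12\sum_j\nabla_j^2,\qquad \hat U=\sum_{i<j}U(x_i-x_j).\tag{1}
$$

Here $U(r)=r_0^{-2}U_1(r/r_0)$, where $U_1$ is fixed, bounded, radial, and supported in the unit ball. The potential is tuned to its first resonance: the regular solution of $(-\nabla^2+U)\phi=0$ is positive and equals $1/r$ for $r\ge r_0$. The zero-range limit is $r_0\to0$.

The state is translation invariant, pure or mixed, and evolves exactly under $H$. Let $N_z$ count the atoms in the unit cube centered at $z$. We treat two cases.

**(A) Stabilized gas.** We take $\mathcal W=W+S$, with

$$
W=\sum_{i<j<k}\frac{\lambda\,\mathbf 1(d_{ijk}\le R_0)}{\max(d_{ijk},r_0)^2},\qquad
S=\int dz\,s(N_z),\qquad s(l)=\max\big(0,e^{\sqrt l}-e^{\sqrt{l_0}}\big).\tag{2}
$$

Here $d_{ijk}$ is the longest side of the triangle $ijk$, the length $R_0\in(0,1]$ is fixed, and $\lambda$ exceeds a threshold that depends only on $U_1$. A three-body repulsion is the usual way to prevent the Thomas collapse [12–14]. It leaves the Efimov attraction intact at distances beyond $R_0$ and sets $\kappa_*\propto1/R_0$.

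The term $S$ controls rare density fluctuations. It acts only above $l_0$ times the mean density, where $l_0\ge3$ is fixed but arbitrarily large. The only requirement on the state is a finite energy per atom, $\langle H\rangle\le\varepsilon N$.

**(B) Pair forces alone.** We take $\mathcal W=0$, so that $\kappa_*\propto1/r_0$. During the time window considered, we assume

$$
\gamma\equiv\int dr\,|U(r)|\sqrt{g_2(r)}\le\Gamma,\qquad \langle(1+N_z)^p\rangle\le M,\tag{3}
$$

where $g_2(r)=\langle\psi^\dagger(0)\psi^\dagger(r)\psi(r)\psi(0)\rangle$. For attractive $U$, the short-distance form $g_2\simeq\mathcal C_2\phi^2/(4\pi)^2$ [15] identifies $\gamma^2$ with the two-body contact density $\mathcal C_2$. Equation (3) is thus a weak form of the hypothesis that the density sets the scales of the medium [16].

*Off-diagonal long-range ordering.*—For a real kernel $F(X)$, with $X=(x_1,\dots,x_p)$, define

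$$
b(F)=\int dX\,F(X)\,\psi(X),\qquad \psi(X)=\psi(x_1)\cdots\psi(x_p),\qquad \hat\psi_0=\frac1V\int dx\,\psi(x).
$$

The atomic condensate fraction is $n_0=\langle\hat\psi_0^\dagger\hat\psi_0\rangle$.

Lower-order condensates generate trivial ODLRO at higher orders, which must be subtracted [10]. For a partition $\pi$ of $\{1,\dots,p\}$, let $\Pi_\pi$ average a kernel over independent translations of the blocks of $\pi$. We define

$$
\mathcal K=\sum_\pi\mu_\pi\Pi_\pi,\qquad \mu_\pi=(-1)^{|\pi|-1}(|\pi|-1)!.\tag{4}
$$

This is the cumulant subtraction in number-conserving form. In momentum space, $\mathcal K$ multiplies by the joint cumulant of $e^{ik_1\cdot z},\dots,e^{ik_p\cdot z}$ for uniform $z$. It therefore keeps only tuples of zero total momentum in which every $k_j\ne0$.

Fix a smooth function $0\le\theta\le1$ that equals 1 on $[0,\frac12]$ and 0 on $[1,\infty)$. For $0<\delta\le\frac12$, set

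$$
\Phi(X)=\prod_{j=2}^p\eta_{\sigma_j}(x_j-x_1),\qquad
\eta_\sigma(r)=\frac{\theta''(r/\sigma)}{4\pi\sigma^2r},\qquad
\sigma_j=\delta^{18^{p-j}}.\tag{5}
$$

Our $p$-tuple mode and its occupation are

$$
b_p=b(\mathcal K\Phi),\qquad N^{(p)}=\langle b_p^\dagger b_p\rangle/\|\Phi\|^2,\tag{6}
$$

where $\|\cdot\|$ is the $L^2$ norm.

For $p=2,3$, $\mathcal K$ is an orthogonal projector. Then $N^{(p)}$ is a variational lower bound on the leading eigenvalue of the fluctuation density matrix, which defines pair and triple condensation in Ref. [10].

For general $p$, the meaning of Eq. (6) is clearest in the symmetry-breaking picture of that work, where volume averages do not fluctuate as $V\to\infty$. There $b_p/V$ tends to the overlap of $\Phi$, per unit volume, with the anomalous cumulant

$$
Q_p(X)=\sum_\pi\mu_\pi\prod_{B\in\pi}\Big\langle\prod_{j\in B}\psi(x_j)\Big\rangle.\tag{7}
$$

An extensive $N^{(p)}$ therefore requires $Q_p\ne0$. The functions $Q_2$ and $Q_3$ are the pair and triple wave functions of Ref. [10].

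*Condensate fractions.*—Composite operators are not canonical. Following Ref. [10], we divide by the commutator and define the fraction of atoms in the mode as

$$
f^{(p)}=\frac pN\,\frac{\langle b_p^\dagger b_p\rangle}{\langle[b_p,b_p^\dagger]\rangle}.\tag{8}
$$

We show in SM Sec. IV that $f^{(p)}\le1$ in every state. An overline will denote the average over a window $[t_0,t_0+\tau]$ with weight $(2/\tau)\sin^2[\pi(t-t_0)/\tau]$.

**Theorem.** *Fix $p\ge2$, $f\in(0,1]$, $\tau>0$, and the parameters of case (A) or (B). There are $\delta,c,r_*,N_*>0$ such that, for all $r_0\le r_*$, all $N\ge N_*$, and every state and window with $\overline{n_0}\ge f$,*

$$
\overline{N^{(p)}}\ge cN,\qquad \overline{f^{(p)}}\ge c.\tag{9}
$$

*The constants do not depend on $N$, $r_0$, $t_0$, or the state.*

**Corollary.** *Let an ideal condensate be quenched at $t=0$ to the stabilized Hamiltonian (A). There is a time $t_1>0$, independent of $N$, $r_0$, and $p$, such that Eq. (9) holds for every $p\ge2$ on every window in $[0,t_1]$.*

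The corollary assumes nothing about the evolving state. The theorem also covers arbitrarily late windows, provided the atomic condensate survives. A bound at every instant would be false, since $N^{(p)}=0$ at the moment of the quench. For ground states and Gibbs states with an atomic condensate, the time average can be dropped.

*Short-range sum rule.*—The mechanism is simplest in the formal zero-range model with $\langle\psi\rangle=\psi_0$. Place $x_1$ at the origin. Let $\mathrm{Reg}_j$ average over the direction of $x_j$ and then take $\lim_{r_j\to0}\partial_{r_j}(r_j\,\cdot)$, where $r_j=|x_j|$.

Apply $\mathrm{Reg}_2,\dots,\mathrm{Reg}_p$ in this order to Eq. (7). If $j$ is the first index in its block, $\mathrm{Reg}_j$ simply sets $x_j=0$. If it is the second, the factor vanishes by the Bethe-Peierls contact condition [15]. Only the partition into single atoms survives, and

$$
\mathrm{Reg}_p\cdots\mathrm{Reg}_2\,Q_p=(-1)^{p-1}(p-1)!\,\psi_0^p.\tag{10}
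$$

No $Q_p$ can therefore vanish while $\psi_0\ne0$. The case $p=2$ is the known contact condition on the pair function of Hartree-Fock-Bogoliubov theory [17]. The coefficients are those of $\ln(1+z)$, familiar from the Mayer expansion for hard cores.

This argument is formal and gives no bound on a population. What we prove is a finite-range version. The function $\eta_\sigma$ acts as a smeared $\mathrm{Reg}$, because $\int\eta_\sigma=1$ and $\int\eta_\sigma/r=0$. In both cases (A) and (B), for $r_0$ sufficiently small given $\delta$,

$$
\left|\frac1N\overline{\langle\hat\psi_0^{\dagger p}b_p\rangle}-(-1)^{p-1}(p-1)!\,\overline{\langle\hat\psi_0^{\dagger p}\hat\psi_0^p\rangle}\right|\le C\delta^{1/3},\tag{11}
$$

with $C$ independent of $N$, $r_0$, and $\delta$. The condensate mode serves as the phase reference, as in number-conserving Bogoliubov theory [18].

*Internal structure.*—Every length in Eq. (5) is a fixed multiple of the interparticle spacing. The condensed tuples detected by $b_p$ thus stay extended as $r_0\to0$.

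In case (B), this limit sends $k_\mathrm{n}/\kappa_*$ to zero through infinitely many Efimov periods, and the same $c$ applies throughout. Equation (10) explains why. The leading Efimovian singularity of $Q_3$ found in Ref. [10] obeys the contact condition by itself and drops out of the sum rule. What remains is fixed by $\psi_0$, whatever the three-body parameter.

*Conclusion.*—We have shown, without truncating the dynamics, that the quenched and stabilized unitary Bose gas condenses $p$-tuples of every order, with fractions bounded away from zero in the joint zero-range and thermodynamic limit.

The bounds are not numerically sharp. They decrease doubly exponentially with $p$, and they do not reproduce the fractions of about 0.2 and 0.1 computed in Ref. [10] or show that these converge to universal values. In case (A) the constants depend on the stabilizing forces, while in case (B) Eq. (3) is an assumption. Atom losses are not included. Deriving Eq. (3) for the quench with pair forces alone is a natural next step.

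---

# Supplementary Material

Positive constants $C,c$ may change from line to line. They may depend on $p$, $\tau$, $U_1$, and the fixed parameters of case (A) or (B), but not on $N$, $r_0$, $\delta$, $\sigma$, or time. The box is large, and $r_0\le R_0/4$ in case (A). We write the state as a vector $\Psi$, purifying it if it is mixed. At fixed $N$ and $r_0$ all potentials are bounded, so the evolution is well defined.

## I. Stability at unitarity

**Lemma 1.** *In case (A), at all times,*

$$
\gamma\le C,\quad \langle\mathcal W\rangle\le CN,\quad \langle e^{\sqrt{N_z}}\rangle\le C,\quad
\mathcal T\equiv\tfrac12\sum_j\|(\nabla_j-A_j)\Psi\|^2\le CN.\tag{S1}
$$

*Here $A_j=\sum_{k\ne j}v(x_j-x_k)$, for an odd vector field $v$ supported in $r\le R_0/2$ with $|v|\le C/r$.*

The proof uses a Jastrow substitution, whose three-body term is of the type found by Calogero and Marchioro [19]. Other stability results based on three-body repulsion appear in Refs. [14,20].

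*Proof.* Define

$$
v=\theta(2r/R_0)\Big[\nabla\ln\phi-\frac{\beta}{R_0}\Big],\qquad
\beta=\frac{\mathbf r}{\phi^2\max(r,r_0)^3}.
$$

For $r\ge r_0$ we have $\beta=\hat{\mathbf r}$. For $r\le r_0$, $r_0\phi$ is a fixed positive function of $r/r_0$ with bounded second derivatives. Hence $|v|\le C/\max(r,r_0)$ and $|\nabla v|\le C/\max(r,r_0)^2$, with constants depending only on $U_1$.

Integration by parts gives, with $v_{ij}=v(x_i-x_j)$,

$$
\langle T+\hat U\rangle=\mathcal T+\Big\langle\sum_{i<j}(U-v^2-\nabla\!\cdot v)(x_i-x_j)-\sum_{i<j<k}Y_{ijk}\Big\rangle,
$$

$$
Y_{123}=v_{12}\cdot(v_{13}-v_{23})+v_{13}\cdot v_{23}.
$$

For $r\le R_0/4$, the equation for $\phi$ yields

$$
U-v^2-\nabla\!\cdot v=\frac{\nabla\cdot(\phi^2\beta)}{R_0\phi^2}-\frac{\beta^2}{R_0^2}\ge\frac c{r_0}\mathbf 1(r<r_0)-C,
$$

because $\nabla\cdot(\phi^2\beta)=3r_0^{-3}\mathbf 1(r<r_0)$. For $R_0/4<r\le R_0/2$, the left side is at least $-C$.

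The symmetric function $Y_{123}$ vanishes unless $d=d_{123}\le R_0$. Label the atoms so that $r_{12}$ is the shortest side. If $r_{12}\ge d/4$, all sides are comparable to $d$. Otherwise $|v_{13}-v_{23}|\le Cr_{12}/\max(d,r_0)^2$. In both cases $|Y_{123}|\le\lambda_1/\max(d,r_0)^2$, where $\lambda_1$ depends only on $U_1$. The threshold required in Eq. (2) is $\lambda\ge2\lambda_1$.

Let $P_a$ count the pairs closer than $a$. We have shown

$$
\varepsilon N\ge\langle H\rangle\ge\mathcal T+\frac c{r_0}\langle P_{r_0}\rangle+\tfrac12\langle W\rangle+\langle S\rangle-C\langle P_1\rangle.
$$

Since $P_1\le C\int N_z^2\,dz$ and $s$ grows faster than any power, the last term is absorbed by $\frac12\langle S\rangle+CN$. Each remaining term is then at most $CN$. Translation invariance gives the bound on $e^{\sqrt{N_z}}$, and also $\int_{r<r_0}g_2\le Cr_0$. Finally, $\gamma^2\le\|U\|^2\int_{r<r_0}g_2\le C$. ∎

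## II. Equations of motion

Let $N_\Omega$ count the atoms in a region $\Omega$. We call $\Omega$ *bounded* if it is covered by at most $C$ unit cubes, wherever these lie. For such regions $\langle(1+N_\Omega)^p\rangle\le C$. In case (A), every moment is bounded.

For a $q$-body kernel $F$ supported in $\Omega^q$ and any vector $\Xi$, we use the standard estimates

$$
\|b(F)\Xi\|,\ \|b(F)^\dagger\Xi\|\le\|F\|\,\|(N_\Omega+q)^{q/2}\Xi\|.\tag{S2}
$$

Let $E\ge0$ be a function of the positions that does not decrease when an atom is added. Then

$$
|E\,b(F)\Xi|\le b(|F|)\,E|\Xi|\ \text{ pointwise},\qquad \|E\hat\psi_0\Xi\|\le\|E\Xi\|.\tag{S3}
$$

The second inequality follows from the first, because $\|\hat\psi_0\|\le1$ on states of at most $N$ atoms.

### A. The condensate mode

Define $\|\Xi\|_*^2=\langle\Xi|(1+\mathcal W/N)\Xi\rangle$. In both cases $\|\Psi\|_*\le C$.

**Lemma 2.** *For $p\ge1$ and any state $\Xi$ of $N-p$ atoms,*

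$$
|\langle[\hat\psi_0^p,H]\Psi|\Xi\rangle|\le C\|\Xi\|_*.
$$

*Proof.* The kinetic energy commutes with $\hat\psi_0$. For the pair potential,

$$
[\hat\psi_0^p,\hat U]=\int dx\,dy\,U(x-y)\Big[\frac pV\psi^\dagger(y)\hat\psi_0^{p-1}+\frac{p(p-1)}{2V^2}\hat\psi_0^{p-2}\Big]\psi(y)\psi(x).
$$

Now $\|\psi(y)\psi(x)\Psi\|=\sqrt{g_2(x-y)}$ and $\int dy\,\|\psi(y)\Xi\|\le V\|\Xi\|$. This contribution is therefore at most $C\gamma\|\Xi\|$, which settles case (B).

In case (A), we first show that for states of at most $N$ atoms,

$$
|\langle\Xi'|[\hat\psi_0,\mathcal W]\Xi\rangle|\le C\|\Xi'\|_*\|\Xi\|_*.\tag{S4}
$$

Let $\Delta_W(x)\ge0$ be the increase of $W$ when an atom is added at $x$. Then $[\hat\psi_0,W]=V^{-1}\int dx\,\Delta_W(x)\psi(x)$. The Cauchy-Schwarz inequality gives Eq. (S4) for $W$, since

$$
\int dx\,\psi^\dagger(x)\Delta_W(x)\psi(x)=3W,\qquad \int dx\,\Delta_W(x)\le CP_1\le C(N+S).
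$$

Next, $[\hat\psi_0,S]=V^{-1}\int dz\,[s(N_z+1)-s(N_z)]\,a_z$, where $a_z$ is the integral of $\psi$ over the cube at $z$. The operator $a_z$ lowers $N_z$ by one and obeys $a_z^\dagger a_z\le N_z$. Moreover, $[s(l+1)-s(l)]\sqrt{l+1}\le Ce^{\sqrt l}$. The matrix element is thus at most

$$
\frac CV\int dz\,\|e^{\sqrt{N_z}/2}\Xi'\|\,\|e^{\sqrt{N_z}/2}\Xi\|\le C\|\Xi'\|_*\|\Xi\|_*,
$$

which proves Eq. (S4).

By Eq. (S3), $\hat\psi_0$ is bounded in the norm $\|\cdot\|_*$. So is $\hat\psi_0^\dagger$: for $\Xi^+=\hat\psi_0^\dagger\Xi$ with at most $N$ atoms,

$$
\|\Xi^+\|_*^2=\langle\Xi|(1+\mathcal W/N)\hat\psi_0\Xi^+\rangle+N^{-1}\langle\Xi|[\hat\psi_0,\mathcal W]\Xi^+\rangle\le C\|\Xi\|_*\|\Xi^+\|_*.
$$

Expanding $[\hat\psi_0^p,\mathcal W]=\sum_j\hat\psi_0^j[\hat\psi_0,\mathcal W]\hat\psi_0^{p-1-j}$ completes the proof. ∎

### B. The contact condition in the medium

Set $\Xi=\hat\psi_0^p\Psi$ and $\mathcal A(F)=\langle\Xi|b(F)\Psi\rangle$. For $F$ supported in $\Omega^p$ with $\Omega$ bounded, Eqs. (S2) and (S3) give

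$$
|\mathcal A(F)|\le\|b(F)^\dagger\Xi\|\le C\|F\|.\tag{S5}
$$

**Lemma 3.** *Let $G(x_1,x_3,\dots,x_p)$ be real and smooth, with each variable confined to a ball of radius 3 with arbitrary center. Let $|G|_2$ be the supremum of $G$ and its derivatives up to second order, in absolute value. For $2r_0\le\sigma\le1$,*

$$
\big|\overline{\mathcal A(\eta_\sigma(x_1-x_2)G)}\big|\le C\sigma^{1/3}|G|_2.
$$

*Proof.* Normalize $|G|_2=1$. Let $\Omega$ be the union of the balls, enlarged to radius 6.

*Step 1: centering.* Put $r=x_1-x_2$ and $R=(x_1+x_2)/2$. The amplitude $\mathcal A$ is invariant under $x_1\leftrightarrow x_2$, so $G$ may be replaced by

$$
\tfrac12[G(R+r/2,\dots)+G(R-r/2,\dots)]=G(R,\dots)+O(r^2).
$$

Since $\|r^2\eta_\sigma\|\le C\sqrt\sigma$, Eq. (S5) allows us to use $G(R,x_3,\dots,x_p)$ from now on.

*Step 2: removing dense configurations.* In case (B), put $\Theta=1$. In case (A), put

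$$
\Theta=\theta\Big(K^{-1}\sum_jw(x_j)\Big),\qquad K=\sigma^{-1/(6p)}.
$$

Here $w=\zeta^2$, where $\zeta$ is smooth, equals 1 on $\Omega$, vanishes beyond distance 1 from $\Omega$, and has uniformly bounded derivatives. Thus $N_\Omega\le K$ wherever $\Theta\ne0$.

The moment of order $24p$ gives $\|(1-\Theta)\Psi\|\le CK^{-12p}=C\sigma^2$. Since $\|\eta_\sigma G\|\le C\sigma^{-3/2}$, Eq. (S5) shows that replacing $\mathcal A$ by $\mathcal A'(F)=\langle\Xi|b(F)\Theta\Psi\rangle$ costs at most $C\sqrt\sigma$.

*Step 3: the equation of motion.* Let $h=\theta(r/\sigma)\phi(r)/4\pi$ and $F=hG$. The resonance condition gives

$$
(-\nabla^2+U)h=-\eta_\sigma,\qquad \|h\|^2\le C\sigma.\tag{S6}
$$

Let $H_p$ be the $p$-atom Hamiltonian with pair forces only. Then

$$
H_pF=-\eta_\sigma G-h\Big(\tfrac14\nabla_R^2+\tfrac12\sum_{j\ge3}\nabla_j^2\Big)G+\sum_{(ij)\ne(12)}U(x_i-x_j)F.\tag{S7}
$$

The exact equation of motion is

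$$
i\partial_t\mathcal A'(F)=\mathcal A'(H_pF)+E_1+E_2+E_3+E_4,\tag{S8}
$$

where

$$
\begin{aligned}
E_1&=\sum_i\int dX\,dy\,F(X)U(x_i-y)\langle\psi(y)\Xi|\psi(y)\psi(X)\Theta\Psi\rangle,\\
E_2&=-\langle[\hat\psi_0^p,H]\Psi|b(F)\Theta\Psi\rangle,\\
E_3&=\langle\Xi|[b(F),\mathcal W]\Theta\Psi\rangle,\\
E_4&=\langle\Xi|b(F)[\Theta,T]\Psi\rangle.
\end{aligned}
$$

We now bound every term except $\mathcal A'(\eta_\sigma G)$.

*Step 4: pair forces.* By Eq. (S5), the second term of Eq. (S7) contributes at most $C\sqrt\sigma$.

In its last term, fix $x_i$ and $x_j$. At least one of $x_1,x_2$ remains free, so the remaining kernel has norm at most $C\sqrt\sigma$. Move its $p-2$ fields onto $\Xi$ and apply Eqs. (S2) and (S3). The other two fields obey $\|\psi(x_i)\psi(x_j)\Theta\Psi\|\le\sqrt{g_2(x_i-x_j)}$. Integration over $x_i,x_j$ gives $C\gamma\sqrt\sigma$.

In $E_1$, fix $x_i=x$ and $y=x+u$, and move the other $p-1$ fields onto $\psi(y)\Xi$. Each term is at most

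$$
\int du\,|U(u)|\sqrt{g_2(u)}\int dx\,\|F(x,\cdot)\|\,\|(N_\Omega+p)^{(p-1)/2}\psi(x+u)\Xi\|.
$$

The Cauchy-Schwarz inequality in $x$ bounds this by $\gamma\|F\|\,\|(N_\Omega+p)^{p/2}\Xi\|\le C\sqrt\sigma$.

Lemma 2 gives $|E_2|\le C\|b(F)\Theta\Psi\|_*$. By Eqs. (S2) and (S3), this is at most $C\sqrt\sigma$ in case (B) and $CK^{p/2}\sqrt\sigma$ in case (A).

*Step 5: stabilizing forces and cutoff.* The terms $E_3$ and $E_4$ occur only in case (A). Let $\Delta(X)\ge0$ be the increase of $\mathcal W$ when atoms are added at $X$. Then $[b(F),\mathcal W]=\int dX\,F\,\Delta(X)\psi(X)$, and

$$
|E_3|^2\le\int dX\,F^2\,\langle\Xi|\mathbf 1(N_\Omega\le K)\Delta(X)\Xi\rangle\ \times\int_{\operatorname{supp}F}dX\,\|\Delta(X)^{1/2}\psi(X)\Theta\Psi\|^2.
$$

The second factor is at most $K^p$ times the mean of the terms of $\mathcal W$ located in $\Omega$. By Lemma 1 and translation invariance, it is at most $CK^p$.

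In the first factor, the part of $\Delta$ due to $S$ is at most $C\int_\Omega e^{\sqrt{N_z}}dz$. Its mean in $\Xi$ is bounded, by Eq. (S3). The part due to $W$ has at most $CK^2$ terms. Each is at most $\lambda/|x_i-y|^2$, where $x_i$ is an added atom and $(x_i,y)$ is a side of the triangle other than $(x_1,x_2)$. This singularity is integrable in the remaining coordinates of $X$ at fixed $r$. The first factor is therefore at most $CK^2\|h\|^2$, and $|E_3|\le CK^{1+p/2}\sqrt\sigma$.

For $E_4$, write

$$
[\Theta,T]\Psi=\sum_j\nabla_j\Theta\cdot(\nabla_j-A_j)\Psi+\sum_j\big(A_j\cdot\nabla_j\Theta+\tfrac12\nabla_j^2\Theta\big)\Psi.
$$

Since $|\nabla w|^2\le Cw$, we have $\sum_j|\nabla_j\Theta|^2\le C$. Only atoms in the support of $w$ contribute, so the first sum has bounded norm by Eq. (S1) and translation invariance. In the second sum,

$$
\sum_jA_j\cdot\nabla w(x_j)=\sum_{j<k}v_{jk}\cdot[\nabla w(x_j)-\nabla w(x_k)].
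$$

Every summand is bounded, because $|v|\le C/r$. The second sum is thus pointwise at most $C(1+N_{\Omega'})^2|\Psi|$ for a bounded region $\Omega'$. Equation (S5) now gives $|E_4|\le C\sqrt\sigma$.

*Step 6: averaging.* Since $p\ge2$ and $K^p\sqrt\sigma=\sigma^{1/3}$, we have shown

$$
\mathcal A'(\eta_\sigma G)=-i\partial_t\mathcal A'(F)+O(\sigma^{1/3}).
$$

The time weight vanishes at both ends of the window and has total variation $4/\tau$. Integrating by parts and using $|\mathcal A'(F)|\le C\sqrt\sigma$ proves the lemma. ∎

## III. Local relations

We now prove Eq. (11) for $2r_0\le\sigma_2$. Write $\eta_j=\eta_{\sigma_j}$ for $j\ge2$, and let $\eta_1$ be the Dirac delta. Each $\eta_j$ has integral 1 and absolute integral at most $C$. For $j\ge2$, its derivatives of order $q\le2$ are bounded by $C\sigma_j^{-3-q}$.

Since $\Phi=\int dz\prod_j\eta_j(x_j-z)$,

$$
\frac{\Pi_\pi\Phi}V=\prod_{B\in\pi}\frac{\Phi_B}V,\qquad
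\Phi_B=\int du\,\eta_{i_B}(u)\prod_{j\in B\setminus\{i_B\}}\eta_j(x_j-x_{i_B}+u),\tag{S9}
$$

where $i_B=\min B$. For the partition into single atoms, this kernel is $V^{-p}$, and $b(V^{-p})=\hat\psi_0^p$. This gives the second term of Eq. (11). It remains to bound every other partition by $C\delta^{1/3}$.

Take a fixed smooth function $\chi$ of integral 1, supported in the unit ball. Insert $1=\int dz_B\,\chi(x_{i_B}-z_B)$ for each block. The kernel (S9) becomes the average, over all $z_B$ in the box, of

$$
F_z=\prod_{B\in\pi}\chi(x_{i_B}-z_B)\,\Phi_B.
$$

We estimate $\overline{\mathcal A(F_z)}$ uniformly in the $z_B$.

Let $k$ be the smallest index that is not first in its block, and let $i<k$ be the first index of that block. Replace $\eta_k(x_k-x_i+u)$ by $\eta_k(x_k-x_i)$. Here $u=0$ if $i=1$, and $|u|\le\sigma_i\le\sigma_k^{18}$ otherwise. By Eq. (S5), the error is at most

$$
C\sigma_k^{14}\prod_{j>k}\sigma_j^{-3}.
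$$

The new kernel has the form $\eta_k(x_k-x_i)G$, with $G$ independent of $x_k$. Every factor $\eta_j$ in $G$ with $j<k$ belongs to the first index of a block, so it is integrated over and costs only a constant. Hence

$$
|G|_2\le C\sigma_{k+1}^{-2}\prod_{j>k}\sigma_j^{-3}\le C\sigma_{k+1}^{-2-54/17}\qquad(k<p),
$$

and $|G|_2\le C$ for $k=p$.

Apply Lemma 3 to the pair $(i,k)$. For $k<p$ we have $\sigma_k^{1/3}=\sigma_{k+1}^6$, so the result is at most $C\sigma_{k+1}^{14/17}\le C\delta^{1/3}$. For $k=p$ it is at most $C\delta^{1/3}$ directly. The replacement error is smaller in both cases. Summing over partitions proves Eq. (11). ∎

## IV. Counting composite bosons

### A. Commutator bounds

For a $p$-atom annihilation operator $b$, put $\partial_yb=[b,\psi^\dagger(y)]$. Wick's theorem gives

$$
[b,b^\dagger]=\sum_{j=1}^pD_j,\qquad
D_j=\frac1{j!}\int dy_1\cdots dy_j\,(\partial_{y_1}\!\cdots\partial_{y_j}b)^\dagger(\partial_{y_1}\!\cdots\partial_{y_j}b)\ge0,
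$$

and likewise $\int dy\,\partial_yb\,(\partial_yb)^\dagger=\sum_jjD_j\le p[b,b^\dagger]$.

Euler's identity $p\,b^\dagger=\int dy\,\psi^\dagger(y)(\partial_yb)^\dagger$ and the Cauchy-Schwarz inequality then yield

$$
p^2\langle bb^\dagger\rangle\le(N+p)\,p\,\langle[b,b^\dagger]\rangle.
$$

Subtracting $p^2\langle[b,b^\dagger]\rangle$ gives $p\langle b^\dagger b\rangle\le N\langle[b,b^\dagger]\rangle$. Thus $f^{(p)}\le1$ in every state.

We also need an upper bound on the commutator of $b_p$. The kernel $\mathcal K\Phi$ is a signed average, of total weight at most $C$, of kernels $\prod_{j\ge2}\eta_j(x_j-x_1-z_j)$. Each has norm $\|\Phi\|$ and is supported in a bounded region once any one coordinate is fixed. Equation (S2) and the triangle inequality give $\langle D_j\rangle\le C\|\Phi\|^2$. Therefore

$$
f^{(p)}\ge cN^{(p)}/N.\tag{S10}
$$

### B. Proof of the theorem

Let $\nu=\overline{\langle\hat\psi_0^{\dagger p}\hat\psi_0^p\rangle}$. We have $\hat\psi_0^{\dagger p}\hat\psi_0^p\ge\max(0,\hat\psi_0^\dagger\hat\psi_0-p/N)^p$. Jensen's inequality gives $\nu\ge(f/2)^p$ for $N\ge2p/f$.

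Choose $\delta=cf^{3p}$ so that the right side of Eq. (11) is at most $\frac12(f/2)^p$. Choose $r_*\le\sigma_2/2$, with $r_*\le R_0/4$ in case (A). Then

$$
\frac{N\nu}2\le\big|\overline{\langle\hat\psi_0^{\dagger p}b_p\rangle}\big|\le\Big(\nu\,\overline{\langle b_p^\dagger b_p\rangle}\Big)^{1/2}.
$$

Since $\|\Phi\|^2\le CN\prod_{j\ge2}\sigma_j^{-3}\le CN\sigma_2^{-4}$, it follows that

$$
\overline{N^{(p)}}\ge c\,f^p\,\delta^{\,4\cdot18^{p-2}}\,N.
$$

Equation (S10) gives the bound on $\overline{f^{(p)}}$. ∎

### C. Proof of the corollary

In the ideal condensate, $\langle T\rangle=0$ and the positions are independent and uniform. Hence $|\langle\hat U\rangle|\le CNr_0$. Also $\langle W\rangle\le CN$, because $1/d^2$ is locally integrable, and $\langle S\rangle\le N\langle e^{N_z}\rangle\le Ne^{e-1}$.

The conserved energy per atom is therefore bounded uniformly in $N$ and $r_0$, so case (A) applies. Lemma 2 with $p=1$ gives

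$$
|\dot n_0|\le2|\langle[\hat\psi_0,H]\Psi|\hat\psi_0\Psi\rangle|\le C_1,
$$

where $C_1$ depends only on $U_1$, $\lambda$, $R_0$, and $l_0$. Thus $n_0\ge\frac12$ up to $t_1=1/(2C_1)$, and the theorem applies with $f=\frac12$. ∎
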